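\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Pj}{{\mathbb P}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\PP}{{\mathcal P}}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\zcl}{zcl}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\var}{var}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{notations}[lemma]{Notations}

\numberwithin{equation}{section}

\begin{document}

\title[Motion planning in families of arrangements]
{Motion planning in algebraic families of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


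\begin{abstract}
We determine the sequential parametrized topological complexity of
every algebraic family of complex hyperplane arrangements. It is the
transcendence degree of a field generated by ratios of the defining
functions. If the number of stops exceeds the dimension, it is the
complexity of a general member plus the number of moduli of the family.
For linear families, matroid partition turns the answer into a minimum
over partitions of the set of hyperplanes. This covers planar robots
among unknown obstacles with an arbitrary collision graph.

The motion planners move along complex lines. The obstructions to their
existence vanish by Artin's theorem on affine varieties.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{s1}

\noindent
Let $f_1,\dots,f_n$ be affine linear functions on $\C^k$, and let $x$
and $x'$ be points at which none of them vanishes. On the complex line
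through these points one has
\begin{equation}\label{1.1}
f_i\bigl(x+z(x'-x)\bigr)=f_i(x)\cdot\bigl(1+z(\lambda_i-1)\bigr),
\qquad \lambda_i=\frac{f_i(x')}{f_i(x)}.
\end{equation}
So each hyperplane $\{f_i=0\}$ forbids at most one value of $z$. Among
$n+1$ arcs from $0$ to $1$ in $\C$ with disjoint interiors, one avoids
all forbidden values. Thus $n+1$ continuous rules suffice to move between
any two points of the complement of the hyperplanes.

These rules need no information about the hyperplanes except the ratios
$\lambda_i$. They still work if the hyperplanes depend on a parameter
which is revealed only together with $x$ and $x'$. This is the setting of
parametrized motion planning, introduced by Cohen, Farber and Weinberger
\cite{CFW1}. The problem there is to find the least possible number of
rules. We solve it for all algebraic families of arrangements. The number
$n$ of the ratios has to be replaced by the maximal number of
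algebraically independent ones.

Definition \ref{t1.1} fixes the terminology. Theorem \ref{t1.2} gives the
general answer, and theorems \ref{t1.3} and \ref{t1.4} evaluate it.

\begin{definition}\label{t1.1}
Let $J=\{1,\dots,n\}$ and $s\geq 2$.

(a) A {\it family of arrangements} consists of an irreducible complex
quasi-projective variety $B$ and regular functions $f_i$, $i\in J$, on
$B\times\C^k$ such that each $f_i(b,\cdot)$, $b\in B$, is affine linear
and not identically zero. Its complement is
\[
U=\{(b,x)\,|\,f_i(b,x)\neq 0\text{ for all }i\in J\},
\]
with projection $p:U\to B$ and fibers $U_b\subset\C^k$. Put
\[
X_s=\{(b,x_1,\dots,x_s)\,|\,b\in B,\ x_1,\dots,x_s\in U_b\}.
\]
We do not require that $B$ is smooth or that $p$ is a fibration.

(b) A {\it planner} on an open set $W\subset X_s$ assigns continuously to
each $(b,x_1,\dots,x_s)\in W$ a path $[0,1]\to U_b$ which is at $x_j$ at
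the time $\frac{j-1}{s-1}$, for $j=1,\dots,s$. The {\it sequential
parametrized topological complexity} $\TC_s[p]$ is the least $d$ such
that $X_s$ is a union of $d+1$ open sets with planners \cite{CFW1,FP1}.
If $B$ is a point, it is the usual invariant $\TC_s(U)$ of Farber
\cite{F} and Rudyak \cite{R}, in the reduced normalization.

(c) A {\it zero divisor} is a class in $H^*(X_s;\C)$ which vanishes on
the diagonal $U\subset X_s$. The number $\zcl_s[p]$ is the maximal number
of factors of a nonzero product of zero divisors.

(d) The {\it ratios} are the nowhere vanishing regular functions
\begin{equation}\label{1.2}
\lambda_{ij}=\frac{f_i(b,x_j)}{f_i(b,x_1)},
\qquad i\in J,\quad 2\leq j\leq s,
\end{equation}
on the irreducible variety $X_s$. The transcendence degree over $\C$ of
the field which they generate is denoted by $d_s$.
\end{definition}

\begin{theorem}\label{t1.2}
For every family of arrangements and every $s\geq 2$,
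\[
\TC_s[p]=\zcl_s[p]=d_s .
\]
\end{theorem}

Call a family {\it linear} if $B$ is Zariski open in some $\C^m$ and
$f_i(b,x)=g_i(x)+h_i(b)$ with $g_i$ linear and $h_i$ affine linear. A
linear family defines two matroids on $J$, with the rank functions
\[
r(A)=\dim\langle f_i\,|\,i\in A\rangle_\C,\qquad
r_0(A)=\dim\langle g_i\,|\,i\in A\rangle_\C .
\]

\begin{theorem}\label{t1.3}
For every linear family and every $s\geq 2$,
\begin{equation}\label{1.3}
\TC_s[p]=\min_{\Pi}\sum_{A\in\Pi}\bigl(r(A)+(s-1)\,r_0(A)-1\bigr),
\end{equation}
where $\Pi$ runs through the partitions of $J$ into nonempty sets.
\end{theorem}

Now let the family be arbitrary again. Let $\Pj\cong\Pj^k$ be the
projective space of affine linear functions on $\C^k$. The group $G$ of
affine automorphisms of $\C^k$ acts on $\Pj^n$. Let $Z\subset\Pj^n$ be
the closure of the union of the orbits of the points
$([f_i(b,\cdot)])_{i\in J}$, $b\in B$. The {\it number of moduli}
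$\var(p)$ of the family is $\dim Z$ minus the maximal dimension of an
orbit in $Z$.

\begin{theorem}\label{t1.4}
Let $s\geq k+1$. For all $b$ in a nonempty Zariski open subset of $B$,
\begin{equation}\label{1.4}
\TC_s[p]=\TC_s(U_b)+\var(p).
\end{equation}
\end{theorem}

The basic example in the literature is the Fadell--Neuwirth bundle of $k$
robots and $m\geq 2$ obstacles in the plane. Its complexity is $sk+m-2$.
This is due to Cohen, Farber and Weinberger \cite{CFW2} for $s=2$ and to
Farber and Paul \cite{FP1,FP2} for all $s$. There the answer is within
one of the bound which comes from the homotopy dimension of $X_s$. For
other families that bound can be arbitrarily far off, and we know of no
earlier formula for them. For a single arrangement, the cases of
reflection arrangements of classical type and of generic arrangements
were treated in \cite{FY} and \cite{Y1}; see \cite{C} for a survey.
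If $B$ is a point, the first equality in theorem \ref{t1.2} specializes
to the one conjectured by Yuzvinsky \cite{Y1,Y2}. The inequality
$\zcl_s[p]\leq\TC_s[p]$ is standard, and products of the classes of the
forms $d\log\lambda_{ij}$ are the usual way to apply it, already in
\cite{FY}. The main work of this paper is the upper bound.

Section \ref{s2} derives from Edmonds' theorem on matroid partition the
dimension formula behind \eqref{1.3}. Section \ref{s3} constructs paths
in a family of punctured lines over an affine variety. The three theorems
are proved in section \ref{s4}, which ends with examples.

\section{Matroid partition}\label{s2}

\noindent
We use the following theorem of Edmonds, for two matroids.

\begin{theorem}\label{t2.1} \cite{E1}
Let $\rho_1$ and $\rho_2$ be the rank functions of two matroids on a
finite set $I$. Then $I$ is the disjoint union of an independent set of
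the first matroid and an independent set of the second if and only if
$|A|\leq\rho_1(A)+\rho_2(A)$ for all $A\subset I$.
\end{theorem}

\begin{notations}\label{t2.2}
In this section $E$ is a finite set, and $L_1,L_2\subset\C^E$ are linear
subspaces such that no coordinate vanishes identically on $L_1$. Their
points are written $a=(a_e)\in L_1$ and $v=(v_e)\in L_2$. For
$A\subset E$, let $\rho_l(A)$ be the dimension of the projection of $L_l$
to $\C^A$. Then $\rho_1$ and $\rho_2$ are rank functions of matroids.
Put $\rho=\rho_1+\rho_2$. This function is monotone and submodular, and
$\rho(A)\geq 1$ for $A\neq\emptyset$. A set $I\subset E$ is {\it sparse}
if
\[
|A|\leq\rho(A)-1\qquad\text{for all nonempty }A\subset I.
\]
\end{notations}

The next theorem is essentially known. The right hand side of \eqref{2.1}
is the rank of the diagonal Dilworth truncation of Berget and Fink
\cite{BF}, and the analogous statement for the products $a_ev_e$ is due
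to Bernstein \cite{Be}. Lemma \ref{t2.4} is a special case of a rank
formula in \cite{E2}. We include the short proofs.

\begin{theorem}\label{t2.3}
The field generated by the rational functions $v_e/a_e$, $e\in E$, on
$L_1\times L_2$ has the transcendence degree
\begin{equation}\label{2.1}
\min_\Pi\sum_{A\in\Pi}\bigl(\rho(A)-1\bigr),
\end{equation}
where $\Pi$ runs through the partitions of $E$ into nonempty sets.
\end{theorem}

It will follow from two lemmas.

\begin{lemma}\label{t2.4}
If $I$ is a maximal sparse set, then $|I|=\sum_{A\in\Pi}(\rho(A)-1)$ for
some partition $\Pi$ of $E$.
\end{lemma}

{\bf Proof:}
Every nonempty $A\subset E$ satisfies $|A\cap I|\leq\rho(A)-1$. Call $A$
{\it tight} if equality holds. If $A$ and $A'$ are tight and
$A\cap A'\neq\emptyset$, then
\begin{align*}
|(A\cup A')\cap I|&=|A\cap I|+|A'\cap I|-|A\cap A'\cap I|\\
&\geq\rho(A)+\rho(A')-\rho(A\cap A')-1\ \geq\ \rho(A\cup A')-1,
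\end{align*}
so $A\cup A'$ is tight.

Every $e\in E$ lies in a tight set. If $e\in I$, then $\{e\}$ is tight,
because $\rho(\{e\})\leq 2$. If $e\notin I$, then $I\cup\{e\}$ has a
subset $A\ni e$ with $|A|\geq\rho(A)$, and this subset is tight. Hence
the maximal tight sets form a partition of $E$. It has the required
property.
\hfill$\Box$

\begin{lemma}\label{t2.5}
If $I$ is sparse, the functions $v_e/a_e$, $e\in I$, are algebraically
independent.
\end{lemma}

{\bf Proof:}
Fix $e\in I$. Then $\rho_1(\{e\})=\rho_2(\{e\})=1$, and each
$A\subset I-\{e\}$ satisfies
\[
|A|\leq\bigl(\rho_1(A\cup\{e\})-1\bigr)+\bigl(\rho_2(A\cup\{e\})-1\bigr).
\]
Apply theorem \ref{t2.1} to the two matroids obtained by contracting $e$.
It gives a partition $I-\{e\}=I_1\,\dot\cup\,I_2$ such that
$I_l\cup\{e\}$ is independent for $\rho_l$. Consider the linear forms
\[
a_e,\quad v_e,\quad \alpha_ia_i+\beta_iv_i\quad(i\in I-\{e\})
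\]
on $L_1\times L_2$. They are linearly independent if
$(\alpha_i,\beta_i)=(1,0)$ on $I_1$ and $(\alpha_i,\beta_i)=(0,1)$ on
$I_2$. So they are linearly independent for general $(\alpha,\beta)$.
It follows that for general $\mu\in\C^I$ the form $a_e$ is not in the
span of the forms $v_i-\mu_ia_i$, $i\in I$.

A general $\mu$ has this property for all $e\in I$ at once. Then no
$a_e$, $e\in I$, vanishes identically on the solution space of the
equations $v_i=\mu_ia_i$, $i\in I$. So some solution has $a_e\neq 0$ for
all $e\in I$. Hence the rational map $(a,v)\mapsto(v_e/a_e)_{e\in I}$ to
$\C^I$ is dominant.
\hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t2.3}:}
For $A\neq\emptyset$, the functions $v_e/a_e$ with $e\in A$ depend only
on the projection of $(a,v)$ to a vector space of dimension $\rho(A)$,
and they are homogeneous of degree $0$. So at most $\rho(A)-1$ of them
are algebraically independent. Thus \eqref{2.1} is an upper bound.
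By lemmas \ref{t2.4} and \ref{t2.5} it is attained.
\hfill$\Box$

\section{Paths in a family of punctured lines}\label{s3}

\noindent
Throughout this section, $Y$ is an irreducible closed subvariety of
$(\C-\{-1\})^N$ of dimension $d\geq 2$. It is an affine variety. For
$y\in Y$ put
\[
\Omega_y=\{z\in\C\,|\,1+zy_i\neq 0\text{ for }i=1,\dots,N\}.
\]
This set contains $0$ and $1$. The finitely many points of $\C-\Omega_y$
are the {\it punctures}. As $y$ varies, they may collide or go to
infinity. In this section, a {\it path} is a continuous path
$[0,1]\to\C$ from $0$ to $1$, and homotopies of paths fix the end points.

\begin{theorem}\label{t3.1}
There are open sets $W_0,\dots,W_d$ which cover $Y$ and continuous maps
$\Gamma_\nu:W_\nu\times[0,1]\to\C$ such that $\Gamma_\nu(y,\cdot)$ is a
path in $\Omega_y$ for each $y\in W_\nu$.
\end{theorem}

The proof is at the end of the section. We first choose homotopy classes
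of paths, by obstruction theory for a fiberwise join. For fibrations this
is the method of Schwarz \cite{S}. Here there is no fibration, and the
obstructions have coefficients in sheaves which are not locally constant.
So it is not enough to know that $Y$ has the homotopy type of a
$d$-dimensional complex. Theorem \ref{t3.3} (a) takes the place of this
fact.

\begin{notations}\label{t3.2}
Divide $Y$ into finitely many {\it strata}, according to which of the
numbers $0,y_1,\dots,y_N$ coincide. The strata are locally closed
subvarieties. By \cite{L}, $Y$ has a locally finite triangulation in
which each stratum is a union of open simplices. We fix one, and we order
its vertices.

The letters $\sigma,\tau,\eta$ denote open simplices, and
$\tau\leq\sigma$ means $\tau\subset\overline\sigma$. The open simplex
which contains $y$ is $\sigma(y)$. The open star of $\tau$ is
$\st\tau=\bigcup_{\sigma\geq\tau}\sigma$.
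\end{notations}

We need three known results. All sheaves are sheaves for the classical
topology.

\begin{theorem}\label{t3.3}
(a) {\rm (Artin's vanishing theorem; \cite[Section 1]{N},
\cite[Theorem 10.3.8]{KS})} Let $\FF$ be a sheaf of abelian groups on a
complex affine variety of dimension $d$. Suppose that $\FF$ is locally
constant on each member of a finite partition into locally closed
subvarieties. Then the cohomology of $\FF$ vanishes in all degrees $>d$.
The stalks need not be finitely generated.

(b) \cite[Proposition 8.1.4]{KS} Let $\FF$ be a sheaf of abelian groups
on a locally finite simplicial complex which is constant on each open
simplex. Then $H^q(\st\sigma,\FF)=0$ for $q>0$, and
$\FF(\st\sigma)\to\FF_y$ is bijective for $y\in\sigma$.

(c) \cite[Lemma 2.2]{W} A Serre microfibration with weakly contractible
fibers is a Serre fibration.
\end{theorem}

In (c), a {\it Serre microfibration} is a map for which every homotopy
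lifting problem for a disc can be solved on some initial time interval
$[0,\varepsilon]$, $\varepsilon>0$. An example is the projection from an
open subset of a product to one of the factors.

\medskip
Let $\PP_y$ be the set of homotopy classes of paths in $\Omega_y$. It is
not empty. A path $\gamma$ lies in $\Omega_y$ for an open set of points
$y$, and there it has a class $[\gamma]_y\in\PP_y$. A homotopy in
$\Omega_y$ has compact image, so it lies in $\Omega_{y'}$ for all $y'$
near $y$. Hence the set of $y$ with $[\gamma]_y=[\gamma']_y$ is open.
So the sets $\PP_y$ are the stalks of a sheaf of sets $\PP$ on $Y$, whose
sections are locally of the form $y\mapsto[\gamma]_y$. Put
$P_\sigma=\PP(\st\sigma)$. For $\tau\leq\sigma$ there is a restriction
map $P_\tau\to P_\sigma$.

\begin{lemma}\label{t3.4}
(a) $\PP$ is locally constant on each stratum.

(b) For $y\in\sigma$, the map $P_\sigma\to\PP_y$ is bijective.

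(c) If $\tau\leq\sigma$ lie in the same stratum, then
$P_\tau\to P_\sigma$ is bijective.
\end{lemma}

{\bf Proof:}
(a) Fix $y$. Choose disjoint closed discs, centered at the punctures of
$y$, which contain neither $0$ nor $1$. Let $\Omega'$ be the complement
of their interiors. If $y'$ is near $y$ and in the same stratum, each of
the open discs contains exactly one puncture of $y'$, and $y'$ has no
other punctures. So $\Omega'\subset\Omega_{y'}$ is a homotopy
equivalence. Thus the classes of paths in $\Omega'$ trivialize $\PP$ on
a neighborhood of $y$ in the stratum.

(b) By (a), $\PP$ is constant on each open simplex. It is a subsheaf of
the sheaf $\Z[\PP]$ of free abelian groups, to which theorem \ref{t3.3}
(b) applies. This gives the injectivity. It also shows that any element
of $\PP_y$ is the germ of a section $t$ of $\Z[\PP]$ on $\st\sigma$. The
set of points at which the germ of $t$ belongs to $\PP$ is an open
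neighborhood of $y$. So it meets every open simplex of $\st\sigma$. As
$t$ is constant on each of them, this set is all of $\st\sigma$. Hence
$t\in P_\sigma$.

(c) Take $y\in\tau$ and $y'\in\sigma$. The segment from $y$ to $y'$ lies
in $\tau\cup\sigma$, so $\PP$ is constant on it by (a). The resulting
bijection $\PP_y\to\PP_{y'}$ is compatible with the maps from $P_\tau$
to these two stalks. Now apply (b).
\hfill$\Box$

\bigskip
Let $K_\sigma$ be the join of $d+1$ copies of the discrete set
$P_\sigma$. This is the simplicial complex with vertex set
$\{0,\dots,d\}\times P_\sigma$ whose simplices are the sets of vertices
with pairwise different first entries. Since $P_\sigma\neq\emptyset$, it
is $(d-1)$-connected. In particular it is simply connected, and base
points of homotopy groups can be ignored. For $\tau\leq\sigma$,
restriction induces a simplicial map
$\kappa_{\tau\sigma}:K_\tau\to K_\sigma$, and
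$\kappa_{\sigma\eta}\circ\kappa_{\tau\sigma}=\kappa_{\tau\eta}$.

For $q\geq 2$, define a cochain complex $C_q^\bullet$ by
\begin{equation}\label{3.1}
C_q^l=\prod_{\dim\sigma=l}\pi_q(K_\sigma),\qquad
(\delta c)(\eta)=\sum_{i=0}^{l+1}(-1)^i\,
(\kappa_{\eta_i\eta})_*\,c(\eta_i),
\end{equation}
where $\eta_i$ is the $i$-th facet of the $(l+1)$-simplex $\eta$.

\begin{lemma}\label{t3.5}
$H^l(C_q^\bullet)=0$ for all $l>d$ and $q\geq 2$.
\end{lemma}

{\bf Proof:}
Define a sheaf $\FF$ of abelian groups on $Y$ as follows. A section on an
open set $O$ is a tuple $(t_y)_{y\in O}$ with
$t_y\in\pi_q(K_{\sigma(y)})$ such that, for each $y\in O$ and all $y'$
near $y$, the element $t_{y'}$ is the image of $t_y$. This makes sense
because $\sigma(y)\leq\sigma(y')$ for $y'$ near $y$. The stalk $\FF_y$ is
$\pi_q(K_{\sigma(y)})$.

On $\st\tau$ there is a natural map from the constant sheaf with stalk
$\pi_q(K_\tau)$ to $\FF$. By lemma \ref{t3.4} (c), it is an isomorphism
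at all points of $\st\tau$ in the stratum of $\tau$. So $\FF$ is locally
constant on each stratum. Theorem \ref{t3.3} (a) gives $H^l(Y,\FF)=0$ for
$l>d$.

The open stars of the vertices cover $Y$, and their nonempty finite
intersections are the sets $\st\sigma$. By theorem \ref{t3.3} (b), this
cover is acyclic for $\FF$, and its ordered \v{C}ech complex is
$C_q^\bullet$. Hence $H^l(C_q^\bullet)=H^l(Y,\FF)$ by Leray's theorem.
\hfill$\Box$

\begin{lemma}\label{t3.6}
There are continuous maps $\varphi_\sigma:\overline\sigma\to K_\sigma$,
one for each simplex, with
\begin{equation}\label{3.2}
\varphi_\sigma|_{\overline\tau}=\kappa_{\tau\sigma}\circ\varphi_\tau
\qquad\text{for }\tau\leq\sigma.
\end{equation}
\end{lemma}

{\bf Proof:}
On the vertices choose the maps arbitrarily. Suppose that maps with
\eqref{3.2} are given for all simplices of dimension $\leq q$. Let
$\sigma$ be a $(q+1)$-simplex. The maps
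$\kappa_{\tau\sigma}\circ\varphi_\tau$ for its proper faces $\tau$ glue
to a map $\varphi_{\partial\sigma}:\partial\sigma\to K_\sigma$. We have
to extend it to $\overline\sigma$. If $q\leq d-1$, this is possible
because $K_\sigma$ is $(d-1)$-connected.

Let $q\geq d$. The classes
$c(\sigma)=[\varphi_{\partial\sigma}]\in\pi_q(K_\sigma)$ form a cochain
$c\in C_q^{q+1}$. It is a cocycle. Indeed, let $\eta$ be a
$(q+2)$-simplex. The maps $\kappa_{\tau\eta}\circ\varphi_\tau$ glue to a
map from the $q$-skeleton of $\overline\eta$ to the single space
$K_\eta$. The classes $(\kappa_{\eta_i\eta})_*c(\eta_i)$ are the values
of the ordinary obstruction cocycle of this map, so their alternating sum
is zero.

Since $q+1>d$, lemma \ref{t3.5} gives a cochain $e\in C_q^q$ with
$c=\delta e$. For each $q$-simplex $\tau$, change $\varphi_\tau$ in the
interior of $\tau$ by adding a sphere which represents $-e(\tau)$. This
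preserves \eqref{3.2} on the $q$-skeleton and replaces $c$ by
$c-\delta e=0$. Now all maps $\varphi_{\partial\sigma}$ extend. The
construction ends in dimension $2d$.
\hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t3.1}:}
Take maps $\varphi_\sigma$ as in lemma \ref{t3.6}. For $y\in Y$ write, in
barycentric coordinates,
\[
\varphi_{\sigma(y)}(y)=\sum_{\nu=0}^d t_\nu(y)\cdot\bigl(\nu,c_\nu(y)\bigr).
\]
Here $c_\nu(y)\in P_{\sigma(y)}$ is defined if $t_\nu(y)>0$. The maps
$\kappa_{\tau\sigma}$ do not change the coordinates $t_\nu$. So by
\eqref{3.2}, each $t_\nu$ is continuous on every closed simplex, and
hence on $Y$. The open sets $W_\nu=\{t_\nu>0\}$ cover $Y$.

Fix $\nu$. For $y\in W_\nu$ let $\theta(y)\in\PP_y$ be the germ of
$c_\nu(y)$ at $y$. We claim that $\theta$ is a section of $\PP$. Let
$y\in W_\nu$, and let $\sigma$ be one of the finitely many simplices with
$\sigma\geq\sigma(y)$. By \eqref{3.2}, $\varphi_\sigma(y)$ lies in the
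open star of the vertex $(\nu,c_\nu(y)|_{\st\sigma})$ of $K_\sigma$. So
does $\varphi_\sigma(y')$ for $y'\in\sigma$ near $y$. This means that
$c_\nu(y')=c_\nu(y)|_{\st\sigma}$. Therefore $\theta$ agrees near $y$
with the section $c_\nu(y)$, which proves the claim.

It remains to choose representatives of the classes $\theta(y)$. Let
$\Lambda$ be the space of all paths in $\C$, with the uniform metric, and
put
\[
\EE=\{(y,\gamma)\in W_\nu\times\Lambda\,|\,
\gamma\text{ lies in }\Omega_y\text{ and }[\gamma]_y=\theta(y)\}.
\]
If $(y,\gamma)\in\EE$ and $(y',\gamma')$ is close to it, then the linear
homotopy from $\gamma$ to $\gamma'$ lies in $\Omega_{y'}$, and
$[\gamma]_{y'}=\theta(y')$. So $\EE$ is open in $W_\nu\times\Lambda$, and
$\EE\to W_\nu$ is a Serre microfibration. Its fiber over $y$ is one path
component of the space of paths in $\Omega_y$. This fiber is weakly
contractible, because $\pi_l(\Omega_y)=0$ for $l\geq 2$. By theorem
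\ref{t3.3} (c), $\EE\to W_\nu$ is a Serre fibration with weakly
contractible fibers. The open subset $W_\nu$ of a locally finite
polyhedron can be triangulated, so this fibration has a section. The
section is the desired map $\Gamma_\nu$.
\hfill$\Box$

\section{Planners and zero divisors}\label{s4}

\noindent
We now prove the theorems of section \ref{s1}. Given a family of
arrangements, let $g_i(b,\cdot)$ be the linear part of $f_i(b,\cdot)$.
Put $w_j=x_j-x_1$ and
\begin{equation}\label{4.1}
\mu_{ij}=\lambda_{ij}-1=\frac{g_i(b,w_j)}{f_i(b,x_1)}.
\end{equation}
The functions $\mu_{ij}$ generate the same field as the ratios.

\bigskip
{\bf Proof of theorem \ref{t1.2}:}
Write $d=d_s$. We show $\TC_s[p]\leq d\leq\zcl_s[p]\leq\TC_s[p]$.

\medskip
{\bf First step, $\TC_s[p]\leq d$:}
The functions \eqref{4.1} define a morphism
$\mu:X_s\to(\C-\{-1\})^N$ with $N=n(s-1)$. The Zariski closure $Y$ of its
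image is irreducible of dimension $d$.

The conclusion of theorem \ref{t3.1} holds for this $Y$ even if
$d\leq 1$. To see this, note that each $\mu_{ij}$ is homogeneous of
degree $1$ in $(w_2,\dots,w_s)$. If $d=0$, all $\mu_{ij}$ therefore
vanish, and there are no punctures. Let $d=1$, and let $\mu_{ij}$ and
$\mu_{i'j'}$ be nonzero. They satisfy a nontrivial polynomial relation,
and hence a homogeneous one. So $\mu_{ij}=c\,\mu_{i'j'}$ for a constant
$c$, that is,
\[
g_i(b,w_j)\,f_{i'}(b,x_1)=c\,g_{i'}(b,w_{j'})\,f_i(b,x_1).
\]
This forces $j=j'$. Taking the part which is linear in $x_1$ and putting
$x_1=w_j$ gives $c=1$. Thus each $\Omega_y$ has at most one puncture.
Choose two arcs from $0$ to $1$ with disjoint interiors. Each of them
lies in $\Omega_y$ for an open set of points $y$, and these two open sets
cover $Y$.

So in all cases we have $W_\nu$ and $\Gamma_\nu$, $0\leq\nu\leq d$, as in
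theorem \ref{t3.1}. For $\xi=(b,x_1,\dots,x_s)\in\mu^{-1}(W_\nu)$ and
$1\leq j\leq s$ put
\[
\alpha_j(t)=x_1+\Gamma_\nu(\mu(\xi),t)\,(x_j-x_1),\qquad t\in[0,1].
\]
This path leads from $x_1$ to $x_j$. By \eqref{1.1} it stays in $U_b$.
To get from $x_j$ to $x_{j+1}$, follow $\alpha_j$ backwards and then
$\alpha_{j+1}$. This defines a planner on $\mu^{-1}(W_\nu)$, and these
$d+1$ open sets cover $X_s$.

\medskip
{\bf Second step, $d\leq\zcl_s[p]$:}
Let $u_{ij}\in H^1(X_s;\C)$ be the pull back of the class of $dz/z$ under
$\lambda_{ij}:X_s\to\C^*$. It is a zero divisor, as $\lambda_{ij}=1$ on
the diagonal. Choose $d$ algebraically independent ratios $\lambda_{ij}$,
$(i,j)\in I$. On the smooth part $X^\circ$ of $X_s$, the product of the
classes $u_{ij}$, $(i,j)\in I$, is represented by the form
\[
\omega=\bigwedge_{(i,j)\in I}\frac{d\lambda_{ij}}{\lambda_{ij}} .
\]
By algebraic independence, $\omega\neq 0$. Choose a smooth projective
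compactification $\overline X$ of $X^\circ$ whose boundary $D$ is a
divisor with normal crossings. Then $\omega$ has logarithmic poles along
$D$. By Deligne \cite[(3.2.13), (3.2.14)]{D}, the map
$H^0(\overline X,\Omega^d(\log D))\to H^d(X^\circ;\C)$ is injective.
So the product is not zero.

\medskip
{\bf Third step, $\zcl_s[p]\leq\TC_s[p]$:}
Let $W\subset X_s$ be an open set with a planner. Moving all points $x_j$
back to $x_1$ along the planned path deforms the inclusion $W\to X_s$
into the diagonal. So every zero divisor lifts to $H^*(X_s,W;\C)$. If
$l$ such sets cover $X_s$, then any product of $l$ zero divisors lifts to
$H^*(X_s,X_s;\C)=0$.
\hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t1.3}:}
Let $L\subset\C^J$ be the linear span of the vectors
$(f_i(b,x))_{i\in J}$, and let $L_0\subset\C^J$ be the space of the
vectors $(g_i(w))_{i\in J}$. The map $(b,x)\mapsto(f_i(b,x))_i$ is affine
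linear, so the nonzero multiples of its values on $U$ are dense in $L$.
The space $L_0$ is stable under scaling. Hence the functions \eqref{4.1}
satisfy the same polynomial relations as the functions $v_{ij}/a_i$,
where $(a_i)_i\in L$ and $(v_{ij})_i\in L_0$ for $j=2,\dots,s$.

Apply theorem \ref{t2.3} with $E=J\times\{2,\dots,s\}$, with the diagonal
copy of $L$ in $\C^E$ as $L_1$, and with $L_2=L_0^{s-1}$. Let
$\pr:E\to J$ be the projection. Then $d_s$ is the minimum \eqref{2.1} for
\[
\rho(A)=r(\pr A)+\sum_{j=2}^s r_0\bigl(\{i\,|\,(i,j)\in A\}\bigr).
\]
Suppose that two blocks $A,A'$ of a partition of $E$ satisfy
$\pr A\cap\pr A'\neq\emptyset$. Then $r(\pr A\cap\pr A')\geq 1$, and
submodularity gives $\rho(A\cup A')\leq\rho(A)+\rho(A')-1$. So merging
the two blocks does not increase the sum in \eqref{2.1}. Therefore the
minimum is attained by a partition whose blocks have disjoint
projections. Such blocks have the form $A\times\{2,\dots,s\}$ with
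$A\subset J$, and $\rho$ takes the value $r(A)+(s-1)r_0(A)$ on them.
Together with theorem \ref{t1.2} this gives \eqref{1.3}.
\hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t1.4}:}
Let $k'$ be the rank of the linear forms $g_i(b,\cdot)$, $i\in J$, for
general $b$. We claim that
\begin{equation}\label{4.2}
d_s=\dim Z+(s-k-1)\,k'\qquad\text{for }s\geq k+1.
\end{equation}
Fix affinely independent points $e_1,\dots,e_{k+1}\in\C^k$. On a dense
Zariski open subset of $X_s$ there is a unique $\gamma\in G$ with
$\gamma(e_j)=x_j$ for $j\leq k+1$. Put $x_j'=\gamma^{-1}(x_j)$ for
$j>k+1$. In this way $X_s$ is birational to
$B\times G\times(\C^k)^{s-k-1}$. The affine linear function
\[
\psi_i=f_i(b,\gamma(\cdot))/f_i(b,\gamma(e_1))
\]
has the values $1,\lambda_{i2},\dots,\lambda_{i,k+1}$ at
$e_1,\dots,e_{k+1}$. So the ratios $\lambda_{ij}$ with $j\leq k+1$ are
the coordinates of the point $([f_i(b,\gamma(\cdot))])_i$ in an affine
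chart of $\Pj^n$. These points are dense in $Z$. Hence these ratios
generate the subfield $\C(Z)$ of $\C(B\times G)$.

The other ratios are $\lambda_{ij}=\psi_i(x_j')$. The functions $\psi_i$
have coefficients in $\C(Z)$, and their linear parts have rank $k'$. The
coordinates of the points $x_j'$ are algebraically independent over
$\C(B\times G)$. So each $j>k+1$ raises the transcendence degree by $k'$.
This proves \eqref{4.2}.

The orbits of maximal dimension form a nonempty open $G$-invariant subset
of $Z$. So for all $b$ in a nonempty Zariski open subset of $B$, the
orbit of $([f_i(b,\cdot)])_i$ has dimension $\dim Z-\var(p)$, and the
forms $g_i(b,\cdot)$ have rank $k'$. Apply \eqref{4.2} and theorem
\ref{t1.2} to the family and to its restriction to such a point $b$, and
subtract.
\hfill$\Box$

\begin{remark}\label{t4.1}
Consider a graph whose vertices are $k$ robots and $m$ obstacles, such
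that each edge contains a robot. All of them are points in the plane
$\C$, and the two ends of an edge must not collide. Let $B$ be the space
of $m$-tuples of distinct positions of the obstacles. The differences of
the positions along the edges form a linear family.

For a connected subgraph $H$ with at least one edge, with $k_H$ robots
and with $m_H$ obstacles, the summand in \eqref{1.3} is
\[
w_s(H)=\begin{cases}
s\,k_H+m_H-2&\text{if }m_H\geq 1,\\
s\,(k_H-1)-1&\text{if }m_H=0.
\end{cases}
\]
Both $r$ and $r_0$ are additive over connected components, so splitting a
disconnected block lowers the sum in \eqref{1.3}. Hence $\TC_s[p]$ is the
minimum of $\sum_Hw_s(H)$ over all decompositions of the edge set into
connected subgraphs $H$.

Suppose that $m\geq 2$ and that every robot is adjacent to every
obstacle. Then the functions \eqref{4.1} determine a general point of
$X_s$ exactly up to the affine group of $\C$. So $\TC_s[p]=sk+m-2$,
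whatever the edges between the robots are. For the Fadell--Neuwirth
bundle this recovers the results of \cite{CFW2,FP2} in the plane. The
method uses complex lines and does not treat robots in ${\mathbb R}^l$
for $l\geq 3$.
\end{remark}

\begin{remarks}\label{t4.2}
(i) Let $g_1,\dots,g_n$ be nonzero linear forms on $\C^k$, and let $U^0$
be the complement of their kernels. Translate the hyperplanes
independently, so $f_i=g_i(x)+b_i$, with $b$ in a nonempty Zariski open
subset of $\C^n$. Then $r(A)=|A|$, and \eqref{1.3} gives
\[
\TC_2[p]=n,\qquad \TC_s[p]=n+\TC_{s-1}(U^0)\quad\text{for }s\geq 3 .
\]

\medskip
(ii) Let $k=1$, and suppose that a general fiber is a line with at least
two punctures. Then a general orbit in $Z$ has dimension $2$, and
\eqref{4.2} gives $\TC_s[p]=s+\var(p)$ for all $s\geq 2$. Here the
punctures may be arbitrary regular functions on $B$.

\medskip
(iii) The bound $s\geq k+1$ in theorem \ref{t1.4} cannot be lowered. Take
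all coefficients of the $f_i$ as parameters. Then $Z=\Pj^n$ and
$\var(p)\geq nk-k(k+1)$, while $\TC_s[p]\leq n(s-1)$. So \eqref{1.4}
fails for $2\leq s\leq k$ if $n>k(k+1)$.

\medskip
(iv) By \eqref{4.2}, for every family of arrangements the series
$\sum_{s\geq 1}\TC_{s+1}[p]\,t^s$ has the form $Q(t)/(1-t)^2$, where $Q$
is a polynomial with $Q(1)=k'$. This is the parametrized form of the
rationality property considered by Farber and Oprea \cite{FO}.
\end{remarks}

\begin{thebibliography}{CFW2}

\bibitem[BF]{BF} A. Berget, A. Fink: The external activity complex of a
pair of matroids. arXiv:2412.11759.

\bibitem[Be]{Be} D. I. Bernstein: Generic symmetry-forced infinitesimal
rigidity: translations and rotations. SIAM J. Appl. Algebra Geom.
{\bf 6} (2022).

\bibitem[C]{C} D. C. Cohen: Topological complexity of classical
configuration spaces and related objects. arXiv:1702.07751.

\bibitem[CFW1]{CFW1} D. C. Cohen, M. Farber, S. Weinberger: Topology of
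parametrized motion planning algorithms. SIAM J. Appl. Algebra Geom.
{\bf 5} (2021), 229--249.

\bibitem[CFW2]{CFW2} D. C. Cohen, M. Farber, S. Weinberger: Parametrized
topological complexity of collision-free motion planning in the plane.
Ann. Math. Artif. Intell. {\bf 90} (2022), 999--1015.

\bibitem[D]{D} P. Deligne: Th\'eorie de Hodge II. Publ. Math. IH\'ES
{\bf 40} (1971), 5--57.

\bibitem[E1]{E1} J. Edmonds: Matroid partition. In: Mathematics of the
Decision Sciences, Part 1, Amer. Math. Soc., 1968, 335--345.

\bibitem[E2]{E2} J. Edmonds: Submodular functions, matroids, and certain
polyhedra. In: Combinatorial Structures and their Applications, Gordon
and Breach, 1970, 69--87.

\bibitem[F]{F} M. Farber: Topological complexity of motion planning.
Discrete Comput. Geom. {\bf 29} (2003), 211--221.

\bibitem[FO]{FO} M. Farber, J. Oprea: Higher topological complexity of
aspherical spaces. Topology Appl. {\bf 258} (2019), 142--160.

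\bibitem[FP1]{FP1} M. Farber, A. K. Paul: Sequential parametrized motion
planning and its complexity. Topology Appl. {\bf 321} (2022), 108256.

\bibitem[FP2]{FP2} M. Farber, A. K. Paul: Sequential parametrized motion
planning and its complexity, II. arXiv:2212.01091.

\bibitem[FY]{FY} M. Farber, S. Yuzvinsky: Topological robotics: subspace
arrangements and collision free motion planning. Amer. Math. Soc. Transl.
Ser. 2 {\bf 212} (2004), 145--156.

\bibitem[KS]{KS} M. Kashiwara, P. Schapira: Sheaves on Manifolds.
Grundlehren Math. Wiss. {\bf 292}, Springer, 1990.

\bibitem[L]{L} S. {\L}ojasiewicz: Triangulation of semi-analytic sets.
Ann. Scuola Norm. Sup. Pisa (3) {\bf 18} (1964), 449--474.

\bibitem[N]{N} M. V. Nori: Constructible sheaves. In: Algebra, Arithmetic
and Geometry (Mumbai, 2000), Tata Inst. Fund. Res., 2002, 471--491.

\bibitem[R]{R} Yu. B. Rudyak: On higher analogs of topological
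complexity. Topology Appl. {\bf 157} (2010), 916--920.

\bibitem[S]{S} A. S. Schwarz: The genus of a fiber space. Amer. Math.
Soc. Transl. Ser. 2 {\bf 55} (1966), 49--140.

\bibitem[W]{W} M. Weiss: What does the classifying space of a category
classify? Homology Homotopy Appl. {\bf 7} (2005), 185--195.

\bibitem[Y1]{Y1} S. Yuzvinsky: Topological complexity of generic
hyperplane complements. In: Topology and Robotics, Contemp. Math.
{\bf 438} (2007), 115--119.

\bibitem[Y2]{Y2} S. Yuzvinsky: Higher topological complexity of Artin
type groups. In: Configuration Spaces, Springer INdAM Ser. {\bf 14}
(2016), 119--128.

\end{thebibliography}

\end{document}
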